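\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sqrtn}{\sqrt N}
\newcommand{\fcal}{\mathcal F}
\newcommand{\kcal}{\mathcal K}
\newcommand{\ncal}{\mathcal N}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Universality in total variation]{Universality in Total Variation for Zeros on Symplectic Manifolds}
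\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleher, Shiffman and Zelditch proved that the scaled correlations between zeros of $k$ random almost holomorphic sections of $L^N$, over a symplectic manifold of dimension $2m$, converge weakly off the diagonals to a universal limit. We prove convergence in total variation, up to the diagonals and at all scaled distances $o(\sqrtn)$ from the base point. On bounded sets the rate is $N^{-1/2}$, and this is optimal wherever the Nijenhuis tensor is nonzero. For $k=m$ we show that the scaled zeros can be coupled with the limit process so that, with probability tending to one, the two coincide in a ball of radius $c\sqrt{\log N}$. Where the Nijenhuis tensor is nonzero, their laws become mutually singular at radius $C\sqrt{\log N}$. On a K\"ahler manifold the coupling persists to radius $o(N^{1/(m+4)})$, which is sharp where the Ricci tensor is nonzero.
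\end{abstract}

\maketitle

\section{Introduction}

Local universality says that a random configuration, once magnified to the scale of its mean spacing, forgets the model that produced it. For eigenvalues of random matrices and for zeros of random polynomials, this is usually expressed as weak convergence of the $n$-point correlation functions, one $n$ at a time. One can ask for more: that no measurable test should distinguish the magnified configuration from its limit. One can then ask how large the field of view may be. In this article we study these questions for zeros of random sections of line bundles. The answers turn out to detect whether the underlying almost complex structure is integrable.

Let $(M,\om)$ be a compact symplectic manifold of dimension $2m$ with $\frac1\pi[\om]$ integral. Let $J$ be a compatible almost complex structure, $\ncal$ its Nijenhuis tensor, $g=\om(\cdot,J\cdot)$ the metric, and $L\to M$ a pre-quantum line bundle. As in \cite{BSZ2}, we use the spaces $H^0_J(M,L^N)$ of almost holomorphic sections of Boutet de Monvel and Guillemin \cite{BG,SZ2}. By the {\it K\"ahler case\/} we mean that $J$ is integrable and these are the spaces of holomorphic sections.

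Let $s=(s_1,\dots,s_k)$, $1\le k\le m$, consist of independent standard Gaussian elements of $H^0_J(M,L^N)$, and let $|Z_s|$ be the Riemannian volume measure on their common zero set. For a set $U$, write $U_n$ for the set of $n$-tuples of distinct points of $U$. The correlation function $K^N_{nk}$ is the density of $\E|Z_s|^n$ on $M_n$ with respect to Riemannian volume. We fix $z_0\in M$ and {\it preferred coordinates\/} centered at $z_0$, that is, smooth complex coordinates with $(g-i\om)|_{z_0}=\sum dz_j\otimes d\bar z_j$. In the K\"ahler case we call them {\it normal\/} if they are holomorphic and $g$ is Euclidean up to $O(|z|^2)$. We write $Z_N=\sqrtn\,Z_s$ for the magnified zero set.

The model is the zero set $Z_\infty$ of the map $F:\C^m\to\C^k$ whose components are independent copies of the Gaussian entire function $\sum_\alpha\zeta_\alpha u^\alpha/\sqrt{\alpha!}$. Its correlation functions are denoted $K^\infty_{nkm}$. Bleher, Shiffman and Zelditch proved, in the K\"ahler case in \cite{BSZ1} and in general in \cite[Theorem~1.2]{BSZ2}, that
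\begin{equation}\label{bsz}
N^{-nk}K^N_{nk}(x/\sqrtn)\longrightarrow K^\infty_{nkm}(x)\quad\text{in }\mathcal D'((\C^m)_n).
\end{equation}
Their error is $O(N^{-1/2})$ for each fixed test function supported away from the diagonals.

The diagonals, where the Kac-Rice formula degenerates, have since been treated in several settings. For $m=1$, Nazarov and Sodin \cite{NS} determined the size of all correlation functions near the diagonals, and Feng and Yao \cite{FY} carry the scaling limit across them on Riemann surfaces. In the K\"ahler case, the variance was found by Shiffman and Zelditch \cite{SZ3}, and central limit theorems in all codimensions by Guo \cite{Gu}. General results on moments and cumulants are due to Gass and Stecconi \cite{GS}, to Ancona and Letendre \cite{AL}, and to these four authors together \cite{AGLS}. These methods require either holomorphic sections or non-degenerate real jets. Almost holomorphic sections fall between the two cases: they are not holomorphic, but their real $1$-jets degenerate as $N\to\infty$.

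Our first result strengthens \eqref{bsz} in three ways. It removes the restriction on the supports, replaces weak convergence by convergence in total variation, and lets the points move to infinity.

\begin{theo}\label{main}
Let $n\ge1$ and $1\le k\le m$. There are $c,C>0$ such that, for all large $N$ and all $a^1,\dots,a^n\in\C^m$ with $|a|:=\max|a^p|\le c\sqrtn$,
\begin{equation}\label{tv}
\int_{(\C^m)_n\cap\,\prod_pB(a^p,1)}\Big|N^{-nk}K^N_{nk}\Big(\frac x{\sqrtn}\Big)-K^\infty_{nkm}(x)\Big|\,dx\ \le\ C\,\frac{1+|a|}{\sqrtn}\,.
\end{equation}
\end{theo}

The integral means the total variation of a measure, so it includes any singular part of $K^N_{nk}$. The balls may overlap or coincide. The resulting range $|a|=o(\sqrtn)$ is the natural one: near $\sqrtn z_1$, with $z_1\neq z_0$ fixed, the limit is governed by the Hermitian structure at $z_1$. The rate is optimal as well.

\begin{theo}\label{sharp}
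{\rm (i)} If $\ncal(z_0)\ne0$ and $n\ge3$, then for every choice of preferred coordinates and every fixed $a$, the integral in \eqref{tv} is at least $cN^{-1/2}$ for some $c>0$ and all large $N$.

{\rm (ii)} In the K\"ahler case, in normal coordinates, it is $O(N^{-1})$ for fixed $a$ and $n$.
\end{theo}

We then treat all $n$ at once. Let $k=m$, so that the zero sets are discrete, and let $B_R=B(0,R)$. Denote by $d_N(R)$ the total variation distance between the laws of $Z_N\cap B_R$ and $Z_\infty\cap B_R$. This is the least probability, over all couplings, that these two finite sets are not {\it equal\/}. It is non-decreasing in $R$.

\begin{theo}\label{process}
Let $k=m$. In any preferred coordinates:
\begin{enumerate}
\item[\rm(i)] $d_N(R)\le Ce^{CR^2}N^{-1/2}$;
\item[\rm(ii)] $d_N(\sqrt{b\log N})\to0$ if $b\,m\log m<1$;
\item[\rm(iii)] $d_N(\sqrt{b\log N})\to1$ if $b\,(m-1)>1$ and $\ncal(z_0)\ne0$.
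\end{enumerate}
\end{theo}

\begin{theo}\label{kahler}
Let $k=m$. In the K\"ahler case, in normal coordinates,
$$d_N(R)\le C\,N^{-1}(R^2+\log N)^{(m+4)/2}.$$
In particular $d_N(R)\to0$ if $R=o(N^{1/(m+4)})$. If the Ricci tensor is nonzero at $z_0$ and $R/N^{1/(m+4)}\to\infty$, then $d_N(R)\to1$.
\end{theo}

Thus every fixed correlation function is universal out to distance $o(\sqrtn)$. The process as a whole is universal out to a power of $N$ in the K\"ahler case, but only to order $\sqrt{\log N}$ at a non-integrable point. Theorem \ref{process} determines this order and not the constant: the range $1/(m\log m)\le b\le1/(m-1)$ remains open.

We briefly describe the proofs. We never bound the Kac-Rice density of $Z_N$ from above near a diagonal. We bound it from below by that of $Z_\infty$, with a relative error controlled by the holomorphic limit, and then compare total masses. The error involves the norm of an interpolation operator on $Z_\infty$, which we estimate with the classical Bezoutian. The masses are controlled by Stokes' theorem and by Yomdin's method of polynomial approximation \cite{Yo}.

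Theorem \ref{process}(iii) is a rigidity phenomenon, in the spirit of the one-variable results of Ghosh and Peres \cite{GP}. For $m\ge2$ the points of $Z_\infty\cap B_R$ satisfy Euler-Jacobi relations up to an error of roughly $e^{-(m-1)R^2/2}$, and a non-holomorphic perturbation of size $N^{-1/2}$ violates them.

Throughout, $\ep=N^{-1/2}$ and $\jap u=1+|u|$. The constants $c,C$ may change from line to line.

\section{Almost holomorphic sections and the Heisenberg model}

\subsection{The Szeg\"o kernel}

Let $\Pi_N$ be the kernel of the orthogonal projection onto $H^0_J(M,L^N)$. We use the following known description of it.

\begin{theo}\label{szego} {\rm(\cite{BG}; \cite[\S\S2--3]{SZ2})}
Outside any neighborhood of the diagonal, $\Pi_N=O(N^{-\infty})$. On a coordinate ball $|z|,|w|<c_0$, in a suitable unitary frame,
$$\Pi_N(z,w)=(N/\pi)^me^{N\psi(z,w)}\big(A(z,w)+N^{-1}A_N(z,w)\big)+O(N^{-\infty}).$$
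The remainders are estimated in $C^\infty$, the functions $\psi,A$ are smooth, and $A_N$ is bounded in $C^\infty$. Moreover
$$\psi(z,z)=0,\quad A(z,z)=1,\quad \Re\psi\le-c|z-w|^2,\quad d_z\otimes d_w\psi|_{w=z}=g-i\om,$$
and the Taylor series of $\psi$ at $0$ is $\psi_2+\psi_3+\cdots$, with $\psi_j$ homogeneous of degree $j$ and
$$\psi_2(z,w)=z\cdot\bar w-\tfrac12|z|^2-\tfrac12|w|^2.$$
\end{theo}

This form results from the parametrix of \cite{SZ2} on evaluating its $N$th Fourier coefficient by complex stationary phase \cite[Theorem~7.7.12]{Ho}. The $2$-jet of $\psi$ along the diagonal is given by the scaling limit \cite[Theorem~1]{SZ2}. In the K\"ahler case one can take $A=1$ and $\psi=\tilde\varphi(z,w)-\frac12\varphi(z)-\frac12\varphi(w)$, where $e^{-\varphi}$ is the squared norm of a holomorphic frame and $\tilde\varphi$ is an almost analytic extension of $\varphi$; see also \cite[Remark~1.2]{Ch}. In normal coordinates we can arrange that $\varphi=|z|^2+O(|z|^4)$, and then $\psi_3=0$.

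\begin{lem}\label{nij}
If $\ncal(z_0)\ne0$, then some $\partial\psi_3/\partial\bar z_j$ depends on $w$.
\end{lem}

\begin{proof}
Otherwise $(g-i\om)(\partial/\partial\bar z_j,\cdot)=O(|z|^2)$ for all $j$. Since $(g-i\om)(X,Y)=g(X-iJX,Y)$, the structure $J$ then agrees with the standard one up to $O(|z|^2)$. Hence $\ncal(z_0)=0$.
\end{proof}

\subsection{Gaussian fields}

Put $\phi=e^{-|u|^2/2}F$. Each component of $\phi$ has covariance $e^{\psi_2(u,v)}$, and the law of $\phi$ is invariant under the Heisenberg translations
$$T_ah(u)=e^{-i\Im(u\cdot\bar a)}h(u+a).$$
These also preserve functions of the form $e^{-|u|^2/2}\times(\text{entire})$. We set
$$\nabla h(a)=D(T_ah)(0),\qquad |h|_r(a)=\max_{j\le r}|D^j(T_ah)(0)|,\qquad\|h\|_{r,U}=\sup_U|h|_r.$$
At a zero of $h$ we have $\nabla h=Dh$. The map $\nabla\phi(a)$ is complex linear, and the entries of $\phi(a)$ and $\nabla\phi(a)$ are independent standard complex Gaussians.

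All our fields have the form $h=(h[W_1],\dots,h[W_k])$. Here $w\mapsto h[w]$ is a continuous linear map from a complex Hilbert space $H$ to smooth functions, and $W=(W_1,\dots,W_k)$ consists of independent standard Gaussian noises on $H$. We write
$$[h]_{r,U}=\sup_{\|w\|\le1}\|h[w]\|_{r,U}.$$
This bounds the standard deviations of the derivatives of order at most $r$. By Sobolev's inequality,
\begin{equation}\label{sob}
\big(\E\|h\|^p_{r,B(a,R)}\big)^{1/p}\le C_{r,p}R^{2m}\,[h]_{r+1,B(a,R+1)}\qquad(R,p\ge1).
\end{equation}

\begin{lem}\label{couple}
In each of the following cases, $\phi$ and a field $f$ with zero set $Z_N$ can be realized with a common noise so that the stated estimate holds for all $r$.

{\rm(a)} Let $|a^1|,\dots,|a^n|\le c\sqrtn$ and $\de=(1+|a|)\ep$. Then $[f-\phi]_{r,B(a^p,5)}\le C_{r,n}\de$ for all $p$.

{\rm(b)} For $1\le R\le2\log N$ we have $[f-\phi-\ep\phi^1]_{r,B_R}\le C_rR^{C_r}\ep^2$. Here
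\begin{equation}\label{phi1}
\phi[w](u)=\int_{\C^m}e^{\psi_2(u,v)}w(v)\frac{dv}{\pi^m},\qquad
\phi^1[w](u)=\int_{\C^m}b_1(u,v)e^{\psi_2(u,v)}w(v)\frac{dv}{\pi^m},
\end{equation}
and $b_1-\psi_3$ is real linear. In the K\"ahler case, in normal coordinates, $b_1=0$.
\end{lem}

\begin{proof}
Write the volume form as $\varrho(z)\,dz$, so that $\varrho(0)=1$. A standard Gaussian section is the image under $\Pi_N$ of white noise on $L^2(M,L^N)$. After rescaling, this space embeds isometrically in $H=L^2(\C^m,\pi^{-m}dv)\oplus H'$, where $H'$ accounts for the complement of the chart. Define $\phi$ by \eqref{phi1} and put $f(u)=(\pi/N)^{m/2}s(\ep u)$. Up to $O(N^{-\infty})$, the kernel of $f$ is
$$e^{\psi_2+\beta}\,(A+\ep^2A_N)(\ep u,\ep v)\,\varrho(\ep v)^{1/2},\qquad\beta(u,v)=N\psi(\ep u,\ep v)-\psi_2(u,v),$$
for $|v|<c_0\sqrtn$. Note that $\Re(\psi_2+t\beta)\le-c|u-v|^2$ for $0\le t\le1$. Also $\beta=\ep\psi_3+O(\ep^2(\jap u+\jap v)^4)$, with all derivatives. Taylor's formula in $t$ now gives (b).

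For (a) we change gauge. We have $|D^2\beta|\le C\ep(|u|+|v|)$ and $|D^j\beta|\le C_j\ep$ for $j\ge3$. On the diagonal, $\beta=0$ and $d_u\beta=-d_v\beta=i\alpha(u)$ with $\alpha$ real. Thus $|\alpha(a^p)-\alpha(a^q)|\le C\de|a^p-a^q|$.

We construct a real function $\theta$ with $d\theta(a^p)=\alpha(a^p)+O(\de)$ for all $p$ and $D^j\theta=O(\de)$ for $j\ge2$. Start with the linear function $\alpha(a^1)$. At step $p$, let $\rho$ be the distance from $a^p$ to the earlier points. The defect $e=\alpha(a^p)-d\theta(a^p)$ is a linear form of norm $O(\de(1+\rho))$. If $\rho>1$, add $e(u-a^p)\chi((u-a^p)/\rho)$ to $\theta$, where $\chi\in C_c^\infty(B_1)$ and $\chi(0)=1$. This removes the defect and changes nothing near the earlier points.

Multiply $f$ by $e^{-i\theta(u)}$ and its noise by $e^{i\theta(v)}$. This replaces $\beta$ by $\tilde\beta=\beta-i\theta(u)+i\theta(v)$, which has the same real part. By Taylor's formula at $(a^p,a^p)$, the function $\tilde\beta$ and its derivatives are $O(\de\jap{u-v}^3)$ for $u\in B(a^p,5)$. The amplitude is $1+O(\de\jap{u-v})$, with all derivatives. So the two kernels differ by $O(\de e^{-c|u-v|^2})$ in each norm $|\cdot|_r(u)$, which proves (a).
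\end{proof}

\section{Correlations of zeros}

From now on $|Z_f|$ denotes Euclidean volume measure. For a real linear map $\xi:\R^d\to\R^l$ with $l\le d$, let $\Jac\xi=\sqrt{\det\xi\xi^*}$ be the product of its $l$ singular values, and let $\la(\xi)$ be the smallest of them.

\subsection{A one-sided comparison of Kac-Rice densities}

Let $\Omega\subset(\C^m)_n$ be an open set on which $f(x):=(f(x^1),\dots,f(x^n))$ is non-degenerate, and let $p_f(x)$ be its density at $0$. The Kac-Rice formula with a measurable weight $G\ge0$ (see \cite[Ch.~6]{AW}, and compare \cite[\S4]{BSZ2}) reads
\begin{equation}\label{kr}
\E\int_\Omega G(x,W)\,d|Z_f|^n=\int_\Omega p_f(x)\,\E\Big[G(x,W)\prod_p\Jac Df(x^p)\,\Big|\,f(x)=0\Big]dx.
\end{equation}
For $\phi$ we may take $\Omega=(\C^m)_n$.

Let $\sigma(x)^2\le1$ be the least eigenvalue of the matrix $(e^{\psi_2(x^p,x^q)})$. Let $\fcal$ be the Fock space of entire functions, with $\|h\|^2=\pi^{-m}\int|h|^2e^{-|u|^2}$. Then $1/\sigma(x)$ is the least norm of a right inverse of
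\begin{equation}\label{eval}
\fcal\to\C^n,\qquad h\mapsto\big(e^{-|x^p|^2/2}h(x^p)\big)_p.
\end{equation}

\begin{lem}\label{compare}
Suppose that $[f-\phi]_{1,U}\le\de\le1$, and put $\Theta=\de+\|f-\phi\|_{1,U}$. Let $x\in U_n$ satisfy $\sigma=\sigma(x)\ge2\sqrt n\,\de$. Then $f(x)$ is non-degenerate. Moreover, one can couple the noise $W^0$ conditioned on $\phi(x)=0$ with the field $f'$ obtained by conditioning $f$ on $f(x)=0$, so that $\eta=\|f'-\phi\|_{1,U}$ satisfies
\begin{gather}
\E(\eta^2\mid W^0)^{1/2}\le Cn\Theta/\sigma,\label{c1}\\
p_f(x)\prod_p\Jac Df'(x^p)\ \ge\ p_\phi(x)\prod_p\Jac D\phi(x^p)\cdot\Big(1-\frac{Cn^2\de}\sigma-\frac{Cn\eta}{\la_x}\Big).\label{c2}
\end{gather}
Here $\phi$ and $\Theta$ are evaluated at $W^0$, $\la_x=\min\{1,\min_p\la(D\phi(x^p))\}$, and $C$ depends only on $m$.
\end{lem}

\begin{proof}
Let $E,E':H\to\C^n$ be the maps $w\mapsto\phi[w](x)$ and $w\mapsto f[w](x)$. Then $\|E-E'\|\le\sqrt n\,\de\le\sigma/2$. So the singular values of $E'$ are at least $\sigma/2$, and
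$$p_f=\pi^{-nk}\det(E'E'^*)^{-k}\ge p_\phi\,(1+\sqrt n\,\de/\sigma)^{-2nk}.$$
Likewise $\Jac(\xi+\zeta)\ge\Jac\xi\cdot(1-|\zeta|/\la(\xi))_+^{2k}$. These two inequalities give \eqref{c2} for any coupling.

Let $Q,Q'$ be the orthogonal projections onto $(\ker E)^\perp$ and $(\ker E')^\perp$. Take $W^0=W-QW$, $W'=W-Q'W$ and $f'=f[W']$. Then
$$W'-W^0=(1-Q')QW-Q'W^0.$$
Since $E'W^0=(f-\phi)[W^0](x)$, we have $\|Q'W^0\|\le2\sqrt n\,\Theta/\sigma$. The operator
$$(1-Q')Q=(1-Q')(E-E')^*(EE^*)^{-1}E$$
has rank at most $n$ and norm at most $\sqrt n\,\de/\sigma$, and $QW$ is independent of $W^0$. Finally $\eta\le\Theta+C\|W'-W^0\|$. This proves \eqref{c1}.
\end{proof}

\subsection{Moments of the volume}

The next lemma uses no non-degeneracy of the derivatives. The idea of counting regular zeros through Taylor polynomials is Yomdin's \cite{Yo}.

\begin{lem}\label{moments}
Let $h:B_2\subset\R^d\to\R^l$, $l\le d$, be a smooth Gaussian field. Then each moment of $\vol_{d-l}(Z_h\cap B_1)$ is bounded in terms of $d$, a bound for the densities of the vectors $h(u)$, and bounds for the moments of the norms $\|h\|_{C^r(B_2)}$.
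\end{lem}

\begin{proof}
By Crofton's formula and Jensen's inequality we may restrict $h$ to affine $l$-planes. So we assume that $d=l$ and count zeros. Fix $r\ge3$ and put $S=1+\|h\|_{C^r}$. Let $\tau$ be the minimum of $1$ and of the numbers $\la(Dh(x))$, $x\in Z_h\cap\bar B_1$.

Suppose that $\tau<t\le\frac12$. There are then a zero $x$ and a unit vector $v$ with $|Dh(x)v|<t$. Hence $|h|\le CSt^2$ on the cylinder $\{x+yv+w:|y|\le t,\ w\perp v,\ |w|\le t^2\}$, which has volume $ct^{2l-1}$. On the other hand, the expected volume of $\{|h|\le Ct^{2-1/(2l)}\}$ is $O(t^{2l-1/2})$. Therefore
\begin{equation}\label{tau0}
\Prob(\tau<t)\le Ct^{1/2}+\Prob(S>t^{-1/(2l)})\le Ct^{1/2}.
\end{equation}

Now put $t=c\tau/S$ and $\rho=c(\tau/S)^{2/(r-1)}\ge t$, with $c$ small. Distinct zeros in $B_1$ are at least $2\tau/S$ apart, so the balls $\bar B(x,t)$ about them are disjoint. Cover $B_1$ by $C\rho^{-l}$ balls $B(y,\rho)$ with $y\in B_1$. On $B(y,2\rho)$, the Taylor polynomial $P$ of $h$ at $y$ of degree $r-1$ satisfies $\|P-h\|_{C^1}\le CS\rho^{r-1}\le\tau t/4$.

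For each zero $x\in B(y,\rho)\cap B_1$, the map $u\mapsto u-Dh(x)^{-1}P(u)$ is then a contraction of $\bar B(x,t)$ into itself. So $P$ has a non-degenerate zero in that ball. By B\'ezout's theorem there are at most $(r-1)^l$ such $x$. Thus $\#(Z_h\cap B_1)\le C(S/\tau)^{2l/(r-1)}$. We conclude by taking $r$ large and using \eqref{tau0}.
\end{proof}

\begin{lem}\label{mass}
Suppose that $[f-\phi]_{r,B_5}\le C_r\de$ for all $r$, with $\de$ small. Then $|Z_f|(B_2)$ has bounded moments of all orders. Moreover there is $q>1$ such that, for each $\chi\in C_c^\infty(B_2)$,
$$\big\|(|Z_f|,\chi)-(|Z_\phi|,\chi)\big\|_{L^q}\le C_\chi\de.$$
\end{lem}

\begin{proof}
Let $\phi_t=\phi+t(f-\phi)$ for $0\le t\le1$. Let $Z^t$ be its zero set in $B_2$, oriented as a preimage. Lemma \ref{moments} bounds all moments of $\vol Z^t$, uniformly in $t$.

Put $I_t=\int_{Z^t}\la(D\phi_t)^{-1}$. Given $\phi_t(u)=0$, the variable $(\Jac D\phi_t(u))^2$ is a polynomial of degree $4k$ in Gaussian variables, and its mean is bounded below for small $\de$. By the Carbery-Wright inequality \cite{CW}, it is less than $y$ with probability at most $Cy^{1/(4k)}$. We also have $\la(\xi)^{-1}\le|\xi|^{2k-1}/\Jac\xi$. So \eqref{kr} and the Cauchy-Schwarz inequality give $\E\int_{Z^t}\la(D\phi_t)^{-1-\gamma}\le C$ for $\gamma=1/(8k)$. By H\"older's inequality, $I_t$ is bounded in $L^q$ for every $q<1+\gamma$.

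Let $\om_0$ be the standard symplectic form and $\Omega_0=\om_0^{m-k}/(m-k)!$. The set $\mathcal Z=\{(u,t):\phi_t(u)=0\}$ is almost surely a smooth cobordism from $Z^0$ to $Z^1$. By the Kac-Rice formula on $B_2\times[0,1]$, its subset where $\Jac D\phi_t=0$ has volume zero. Elsewhere $Z^t$ moves with normal speed at most $|f-\phi|/\la(D\phi_t)$. Stokes' theorem gives
$$\Big|\int_{Z^1}\chi\Omega_0-\int_{Z^0}\chi\Omega_0\Big|=\Big|\int_{\mathcal Z}d\chi\wedge\Omega_0\Big|\le C\|f-\phi\|_{0,B_2}\int_0^1I_t\,dt.$$

On $Z^0$ the form $\Omega_0$ is the volume form. At a point of $Z^1$, the antilinear part $\xi''$ of $\xi=Df$ has norm at most $\|f-\phi\|_{1,B_2}$. We claim that $|1-\Omega_0(\ker\xi)|\le C|\xi''|/\la(\xi)$. This is trivial if $|\xi''|>\la(\xi)/2$. Otherwise the oriented kernel of $\xi-y\xi''$, $0\le y\le1$, moves with speed at most $C|\xi''|/\la(\xi)$ and ends at a complex subspace with its complex orientation. (For $k=m$ this says that $\det_\R\xi>0$.) Hence
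$$\Big|(|Z_f|,\chi)-\int_{Z^1}\chi\Omega_0\Big|\le C\|f-\phi\|_{1,B_2}\,I_1.$$
The lemma now follows from \eqref{sob} and H\"older's inequality.
\end{proof}

\subsection{Two facts about the limit field}

For a standard complex Gaussian $k\times m$ matrix $\xi$, the variable $\Jac\xi=\det_\C\xi\xi^*$ is a product of independent Gamma variables with parameters $m,\dots,m-k+1$. So \eqref{kr} gives
\begin{equation}\label{neg}
\E\int_{Z_\phi\cap B(a,1)}(\Jac D\phi)^{-q/2}\le C_q\qquad(0\le q<4).
\end{equation}

Next let $k=m$, and let $y$ be a non-degenerate zero of $\phi$. The map $F_y=e^{|u|^2/2}T_y\phi$ is entire, and $F_y(u)=h(u)u$ for the matrix $h(u)=\int_0^1DF_y(tu)\,dt$. The normalized Bezoutian
\begin{equation}\label{bez}
\mathcal B_y(u)=\det h(u)/\det h(0)
\end{equation}
is therefore entire, equals $1$ at $0$, and vanishes at every other zero of $F_y$. Note that $|\det h(0)|^2=\Jac D\phi(y)$.

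\section{Universality of the correlations up to the diagonals}

\subsection{Proof of Theorem \ref{main}}

Use the coupling of Lemma \ref{couple}(a). The number $\de$ is small if $c$ is small and $N$ is large. Put $U=\bigcup B(a^p,2)$, and let $\mu_f=\E|Z_f|^n$ and $\mu_\phi=\E|Z_\phi|^n$ on the full product $U^n$. These measures have bounded mass, by Lemma \ref{mass}. The rescaled metric is Euclidean on $U$ up to $O(\de)$. So on $U_n$ the measure $N^{-nk}K^N_{nk}(x/\sqrtn)\,dx$ equals $(1+O(\de))\mu_f$, and it suffices to estimate $|\mu_f-\mu_\phi|$.

We first show that
\begin{equation}\label{oneside}
(\mu_\phi-\mu_f)_+(U_n)\le C\de.
\end{equation}
Let $\hat\mu$ be the finite measure on pairs $(x,W)$ defined by $\int G\,d\hat\mu=\E\int_{U_n}G\,d|Z_\phi|^n$. Formula \eqref{kr} and Lemma \ref{compare}, with $C\de$ in place of $\de$, give
\begin{equation}\label{os2}
(\mu_\phi-\mu_f)_+(U_n)\le C\int\frac{\Theta}{\sigma(x)\la_x}\,d\hat\mu.
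\end{equation}
Indeed, where $\sigma(x)$ is too small for that lemma, the integrand is bounded below and we simply use $\mu_f\ge0$.

By \eqref{sob} and Lemma \ref{moments}, $\Theta/\de$ and the local $C^1$ norms of $\phi$ are bounded in every $L^q(\hat\mu)$. By \eqref{neg} and H\"older's inequality, $(\Jac D\phi(x^p))^{-1/2}$ is bounded in $L^q(\hat\mu)$ for $q<4$. The same holds for $1/\la_x$, because $\la(\xi)^{-1}\le|\xi|^{k-1}(\Jac\xi)^{-1/2}$ for complex linear $\xi$. Since $\frac14+\frac12<1$, the bound \eqref{oneside} follows once we show that
\begin{equation}\label{sigint}
1/\sigma\ \text{ is bounded in }L^q(\hat\mu)\text{ for every }q<2.
\end{equation}
By \eqref{eval}, it suffices to bound, for each $p$, the norm of a Lagrange function for $x^p$. After a Heisenberg translation we may suppose that $x^p=0$. We then need $\mathcal L\in\fcal$ with $\mathcal L(0)=1$ and $\mathcal L(x^j)=0$ for $j\ne p$.

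If $k<m$, take $\mathcal L=\prod_{j\ne p}(1-u\cdot\bar x^j/|x^j|^2)$. Undoing the translation, we get
$$\sigma(x)^{-1}\le C\sum_p\prod_{j\ne p}\big(1+|x^j-x^p|^{-1}\big).$$
Lelong's monotonicity theorem gives $|Z_\phi|(B(y,r))\le r^{2(m-k)}|Z_\phi|(B(y,1))$ for $r\le1$. Hence, for $q<2$ and $y\in U$, the integral $\int_U(1+|u-y|^{-1})^q\,d|Z_\phi|(u)$ is at most $C\sum_j|Z_\phi|(B(a^j,3))$. Lemma \ref{moments} now gives \eqref{sigint}.

If $k=m$, start from the Bezoutian $\mathcal B$ at $x^p$. Divide it successively by the monic polynomials $\prod_{j:|x^j|\le1}(u_i-x^j_i)$, $i=1,\dots,m$. The remainder is a polynomial of degree less than $n$ in each variable, and it agrees with $\mathcal B$ at these points $x^j$. By Hermite's contour formula, its coefficients are at most $C\sup_{|u_i|\le2}|\mathcal B|$. Multiply it by the factors $1-u\cdot\bar x^j/|x^j|^2$ with $|x^j|>1$. The result is a Lagrange function, so
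$$\sigma(x)^{-1}\le C\sum_p\|\phi\|^m_{1,B(x^p,2\sqrt m)}\,(\Jac D\phi(x^p))^{-1/2}\qquad\hat\mu\text{-a.e.}$$
This proves \eqref{sigint}, and with it \eqref{oneside}.

If $k<m$, the diagonals carry no mass. If $k=m$, the restrictions of $\mu_f$ and $\mu_\phi$ to each diagonal stratum are correlation measures of lower order, to which \eqref{oneside} applies. In both cases $(\mu_\phi-\mu_f)_+(U^n)\le C\de$.

Finally, fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $X(x)=\prod\chi(x^p-a^p)$. Apply Lemma \ref{mass} at each $a^p$ and replace one factor at a time. H\"older's inequality gives $|\int X\,d(\mu_f-\mu_\phi)|\le C\de$. Hence
$$\int X\,d|\mu_f-\mu_\phi|=\int X\,d(\mu_f-\mu_\phi)+2\int X\,d(\mu_\phi-\mu_f)_+\le C\de.$$
This proves Theorem \ref{main}. \qed

\subsection{The first correction: proof of Theorem \ref{sharp}}

In the K\"ahler case, in normal coordinates, Lemma \ref{couple}(b) allows us to repeat the preceding proof with $\de=1/N$. This gives (ii).

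For (i), fix $x\in(\C^m)_n$. Each component of $f=(\pi/N)^{m/2}s(\ep\,\cdot)$ has covariance $e^{\ell(u,v)}+O(\ep^2)$, where
$$\ell=N\psi(\ep u,\ep v)+\log A(\ep u,\ep v)=\psi_2+\ep(\psi_3+\text{linear})+O(\ep^2).$$
Choose a smooth frame $V_j$ of $T^{1,0}M$ with $(g-i\om)(V_j,\bar V_l)=\de_{jl}$ and $V_j(0)=\partial/\partial z_j$. Let $\xi^p$ be $Df(x^p)$ written in the corresponding unitary frame at $\ep x^p$. Then
$$N^{-nk}K^N_{nk}(x/\sqrtn)=p_f(x)\,\E\Big[\prod_p\Jac\xi^p\,\Big|\,f(x)=0\Big].$$

Split $\xi=\xi'+\xi''$ into its linear and antilinear parts. We always have $|\Jac\xi-\Jac\xi'|\le C|\xi|^{2k-1}|\xi''|$. Conjugation by $i$ shows that $\Jac(\xi'+\xi'')=\Jac(\xi'-\xi'')$, so the difference is $O(|\xi''|^2)$ near a surjective complex linear map. By Lemma \ref{compare}, the conditioned $\xi^p$ is within $O(\ep)$, in every $L^q$, of the conditioned $D\phi(x^p)$. The latter is complex linear and almost surely surjective. We may therefore replace $\Jac\xi^p$ by $\det_\C(\zeta^p\zeta^{p*})$ with an error $o(\ep)$, where
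$$\zeta^p_j=\big(Df(x^p)-f(x^p)\,d_u\ell(x^p,x^p)\big)\big(V_j(\ep x^p)\big).$$

Let $\Delta^{pq}$ be the covariance of one component of $(f(x^p),\zeta^p)$ with the same component of $(f(x^q),\zeta^q)$. Theorem \ref{szego} gives $\Delta^{pp}=I+O(\ep^2)$. For $p\ne q$ we have $\Delta^{pq}=\Delta_0^{pq}+\ep\dot\Delta^{pq}+O(\ep^2)$. With $w=x^p-x^q$,
\begin{equation}\label{blocks}
\Delta_0^{pq}=e^{\psi_2(x^p,x^q)}\begin{pmatrix}1&w^T\\-\bar w&I-\bar ww^T\end{pmatrix},\qquad
\dot\Delta^{pq}=\psi_3(x^p,x^q)\Delta_0^{pq}+e^{\psi_2(x^p,x^q)}P(x^p,x^q),
\end{equation}
where $P$ is a matrix of polynomials of degree at most $3$. By Wick's formula, the scaled correlation function equals $\kcal_n(\Delta)+o(\ep)$, where $\kcal_n$ is a rational function of the off-diagonal blocks, regular at $0$ and at $\Delta_0$. Hence
$$N^{-nk}K^N_{nk}(x/\sqrtn)=K^\infty_{nkm}(x)+\ep\dot K_n(x)+o(\ep),$$
with $\dot K_n$ real analytic on the connected set $(\C^m)_n$. By Fatou's lemma, it suffices to show that $\dot K_n\not\equiv0$.

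Suppose that $\dot K_n\equiv0$. When the blocks involving one index vanish, $\kcal_n=\kcal_1\kcal_{n-1}$, where $\kcal_1=m!/(\pi^k(m-k)!)$. Sending points to infinity one at a time, we get $\dot K_3\equiv0$ and $\dot K_2\equiv0$. So the first variation $\dot{\mathcal T}$ of the connected function
$$\mathcal T=\kcal_3-\kcal_1\sum_{p<q}\kcal_2(\Delta^{pq})+2\kcal_1^3$$
vanishes identically.

The function $\mathcal T$ is invariant under $\Delta^{pq}\mapsto e^{i(\theta_p-\theta_q)}\Delta^{pq}$, and it vanishes when the blocks involving any one index vanish. Its Taylor series therefore consists of a trilinear form in $(\Delta^{12},\Delta^{23},\Delta^{31})$, the conjugate of this form, and terms of degree at least $4$. On the lower right $m\times m$ blocks $C^{pq}$, the trilinear form is $k(\kcal_1/m)^3\operatorname{tr}(C^{12}C^{23}C^{31})$. Indeed, by unitary invariance and homogeneity, the quadratic term in the Wick expansion of $\pi^{-k}\det\zeta\zeta^*$ is $(\kcal_1/m)\sum_{i,j}(|\zeta_{ij}|^2-1)$.

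Take $x=ty$, where the sides $w^{pq}=y^p-y^q$ satisfy $1<|w^{pq}|^2<5/4$. The triangle is acute, so
$$\Xi=(w^{12}\cdot\bar w^{23})(w^{23}\cdot\bar w^{31})(w^{31}\cdot\bar w^{12})\ne0.$$
Put $\Psi_j=\psi_j(y^1,y^2)+\psi_j(y^2,y^3)+\psi_j(y^3,y^1)$. By \eqref{blocks}, as $t\to\infty$,
$$0=\dot{\mathcal T}(ty)=-2k(\kcal_1/m)^3\,t^9\,\Re\big[e^{t^2\Psi_2}\big(\Psi_3\,\Xi+O(1/t)\big)\big]+O(t^Ce^{-2t^2}).$$
Here $\Re\Psi_2>-15/8$, and $\Im\Psi_2\ne0$ for generic $y$. It follows that $\Psi_3(y)=0$ on an open set, and hence identically. Applying $d_{y^1}\otimes d_{y^2}$ gives $d_z\otimes d_w\psi_3=0$, which contradicts Lemma \ref{nij}. \qed

\section{Universality of the point process}

In this section $k=m$.

\subsection{Exact coupling of the zeros}

\begin{prop}\label{stab}
Let $R\ge1$ and $[f-\phi]_{2,B_{R+3}}\le\de\le\frac12$. Let $d(R)$ be the total variation distance between the laws of $Z_f\cap B_R$ and $Z_\phi\cap B_R$. Then $d(R)\le Ce^{CR^2}\de$, with $C$ depending only on $m$. Moreover $d(R)\to0$ if $R\to\infty$ and $\de\le e^{-b'R^2}$ for a fixed $b'>\frac12m\log m$.
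\end{prop}

Parts (i) and (ii) of Theorem \ref{process} follow. Indeed, Lemma \ref{couple}(b) gives $\de=CR^CN^{-1/2}$ for $1\le R\le\log N$, and (i) is trivial for larger $R$.

To prove the proposition, put $U=B_{R+2}$ and $Z=Z_\phi\cap U$, and define
\begin{gather*}
\nu=1+\#Z,\qquad\Gamma=1+\sup_{\C^m}\frac{|\phi|_1(u)}{\jap u},\qquad\Delta=\min\{1,\min_Z|\det\nolimits_\C D\phi|\},\\
\tau=\min\big\{1,\ \inf_U\big(|\phi|+\la(\nabla\phi)\big)\big\}.
\end{gather*}
Let $\sigma_*=\sigma(Z)$, with $\sigma_*=1$ if $Z$ is empty. Let $\Theta$ be as in Lemma \ref{compare}.

\begin{lem}\label{tails}
The variables $\nu$, $\Gamma$ and $\Theta/\de$ have $L^q$ norm at most $C_qR^{2m}$ for all $q\ge1$. The same holds for $1/\Delta$ if $q<4$, and for $1/\tau$ if $q<2$.
\end{lem}

\begin{proof}
By translation invariance it suffices to argue on unit balls. All claims but the last then follow from Lemma \ref{moments}, \eqref{sob} and \eqref{neg}.

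Suppose that $|\phi(x)|+\la(\nabla\phi(x))<t^2$ for some $x\in B_1$, and that $S=1+\|\phi\|_{2,B_3}\le t^{-\gamma}$. Choose a unit vector $v$ with $|\nabla\phi(x)v|<t^2$. The set
$$\{x+\zeta v+w:\ \zeta\in\C,\ |\zeta|\le t,\ w\perp\C v,\ |w|\le t^2\}$$
has volume $ct^{4m-2}$, and on it $|\phi|\le Ct^{2-\gamma}$ and $\la(\nabla\phi)\le Ct^{1-\gamma}$. At a given point these two events are independent, with probabilities $O(t^{2m(2-\gamma)})$ and $O(t^{2(1-\gamma)})$. By Markov's inequality, our supposition has probability $O(t^{4-(2m+2)\gamma})$. Since $\gamma>0$ is arbitrary and $S$ has all moments, the last claim follows.
\end{proof}

\begin{lem}\label{interp}
Let $\kappa>1$ and $\vartheta>\log m/\log\kappa$, and put $X=R^{5m}\nu\,\Gamma^m/\Delta$. Then
$$\sigma_*^{-1}\le C_{\kappa,\vartheta}\,X^{1+\vartheta}\exp\big\{\tfrac12m\vartheta(\kappa-1)(R+2)^2\big\}.$$
\end{lem}

\begin{proof}
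For $x\in Z$ put $\mathcal L_x(u)=\mathcal B_x(u-x)\,e^{m(u\cdot\bar x-|x|^2/2)}$. We have $|DF_x(u)|\le C\Gamma R\jap u^2e^{|u|^2/2}$. Hence by \eqref{bez},
$$e^{-m|y|^2/2}\mathcal L_x(y)=\de_{xy}\quad(y\in Z),\qquad|\mathcal L_x(u)|\le CR^{3m}\Gamma^m\Delta^{-1}\jap u^{2m}e^{m|u|^2/2}.$$
These functions may grow too fast to lie in $\fcal$, so we truncate them. Let $\mathcal L_{x,j}$ be the homogeneous part of degree $j$. Cauchy's estimate for $\zeta\mapsto\mathcal L_x(\zeta u)$ on $|\zeta|^2=\kappa$ gives
$$e^{-m|u|^2/2}|\mathcal L_{x,j}(u)|\le C(X/\nu)\,\kappa^{-j/2}e^{m(\kappa-1)(R+2)^2/2}\qquad(u\in U).$$
For $j\geq1$, the same estimate with $|\zeta|^2=j/m$ bounds $\mathcal L_{x,j}$ on the unit sphere by $C(X/\nu)j^m(em/j)^{j/2}$. By Stirling's formula, the Fock norm satisfies
$$\|\mathcal L_{x,j}\|\le C(X/\nu)(1+j)^{2m}m^{j/2}\qquad(j\ge0).$$

Let $\ell$ be the least integer with $\kappa^{\ell/2}\ge C'Xe^{m(\kappa-1)(R+2)^2/2}$, where $C'$ is large, and put $P_x=\sum_{j\le\ell}\mathcal L_{x,j}$. The matrix $(e^{-m|y|^2/2}P_x(y))_{x,y\in Z}$ is within $\frac12$ of the identity in operator norm. Given data $(c_y)$, we can therefore find $P=\sum\gamma_xP_x$, with $|\gamma|\le2|c|$, such that
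$$e^{-m|y|^2/2}P(y)=e^{-(m-1)|y|^2/2}c_y\qquad(y\in Z).$$
This defines a right inverse of \eqref{eval} of norm at most $CX(1+\ell)^{2m+1}m^{\ell/2}\le CX\kappa^{\vartheta\ell/2}$.
\end{proof}

\medskip\noindent{\it Proof of Proposition \ref{stab}:\/}
Let $\rho\in[R,R+1]$ and $r_\rho=\min\{\frac12,\dist(Z,\partial B_\rho)\}$. Suppose that a smooth map $f'$ satisfies $\eta=\|f'-\phi\|_{1,U}<\tau r_\rho/2$. At each zero in $U$ of $\phi+t(f'-\phi)$, $0\le t\le1$, the derivative has $\la\ge\tau/2$. The zeros thus move with speed at most $2\eta/\tau<r_\rho$, and none of them meets $\partial B_\rho$. So $f'$ and $\phi$ have the same number of zeros in $B_\rho$.

By \eqref{kr}, the law of $Z_\phi\cap B_\rho$ on configurations of $n$ points has density
$$\frac1{n!}\,p_\phi(x)\,\E\Big[\mathbf 1_{\{\#(Z_\phi\cap B_\rho)=n\}}\prod_p\Jac D\phi(x^p)\,\Big|\,\phi(x)=0\Big].$$
The same formula holds for $f$ wherever $f(x)$ is non-degenerate. We compare the two by Lemma \ref{compare}. Under the conditioning we have $n\le\nu$, $\sigma(x)\ge\sigma_*$ and $\la_x\ge\tau$. Put
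$$Y=C\nu^2\Theta/(\sigma_*\tau).$$
Given $W^0$, the relative loss in \eqref{c2} has mean at most $Y$. By \eqref{c1} and Chebyshev's inequality, $f'$ has a different number of zeros in $B_\rho$ with probability at most $Y^2/r_\rho^2$. Where $\sigma(x)$ is too small for Lemma \ref{compare}, we have $Y\ge1$. For $n=0$ we take $f'=f$.

The total variation distance between two probability measures is the mass of the positive part of their difference. Integrating in $x$ and summing over $n$, we therefore obtain
$$d(R)\le d(\rho)\le\E\min\{1,\ Y+Y^2/r_\rho^2\}.$$
We now average over $\rho$. The set $\{\rho:r_\rho<t\}$ has length at most $2\nu t$, so $\int_R^{R+1}\min\{1,Y^2/r_\rho^2\}\,d\rho\le4\nu Y$. Thus
\begin{equation}\label{master}
d(R)\le\E\min\Big\{1,\ \frac{C\nu^3\Theta}{\sigma_*\tau}\Big\}.
\end{equation}

For the first assertion, apply Lemma \ref{interp} with $\kappa=m^2+1$ and $\vartheta=\frac12$. By Lemma \ref{tails}, $\Delta^{-3/2}\in L^q$ for $q<8/3$ and $\tau^{-1}\in L^q$ for $q<2$. Since $\frac38+\frac12<1$, H\"older's inequality bounds \eqref{master} by $Ce^{CR^2}\de$.

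For the second, choose $\kappa$ close to $1$ and then $\vartheta$ so that $\frac12m\vartheta(\kappa-1)<b'$. With probability tending to $1$, all the variables in Lemma \ref{tails} are at most $R^{2m+1}$. So the quotient in \eqref{master} tends to $0$ in probability. \qed

\subsection{The K\"ahler case: proof of Theorem \ref{kahler}}

We may take $R\ge1$. Let $\ell=\lceil C_0(R^2+\log N)\rceil$ with $C_0$ large. For the upper bound we may assume that $\ell^{2+m/2}/N$ is small. In the holomorphic frame, write $(\pi/N)^{m/2}s(\ep u)=h_s(u)\,e_L^{\otimes N}$. Let $Ts$ be the Taylor polynomial of $h_s$ of degree $\ell$, regarded as an element of the space $\fcal_\ell\subset\fcal$ of polynomials of degree at most $\ell$. We claim that
\begin{equation}\label{jets}
\|TT^*-I\|\le C\ell^2/N.
\end{equation}
This is a version of the peak section estimates of Tian \cite{Ti}.

On $B_{3\sqrt\ell}$, the $L^2$ weight $e^{-N\varphi(\ep u)}\varrho(\ep u)$ equals $e^{-|u|^2}(1+O(\ell^2/N))$. Monomials are orthogonal on balls for the weight $e^{-|u|^2}$. Those of degree at most $\ell$ have all but $O(e^{-c\ell})=O(N^{-2})$ of their mass in $B_{2\sqrt\ell}$. Hence $\|T\|\le1+C\ell^2/N$.

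Conversely, let $P\in\fcal_\ell$ have norm $1$. Cut it off between the radii $2\sqrt\ell$ and $3\sqrt\ell$, and let $s$ be the projection of the resulting section onto $H^0(M,L^N)$. By H\"ormander's $L^2$ estimate, the projection changes it by $O(1/N)$ in norm. Thus $\|s\|\le1+C\ell^2/N$. Since $h_s-P$ is holomorphic on $B_{2\sqrt\ell}$, we also get $\|Ts-P\|\le C/N$. So $\|T^*P\|\ge|\langle P,Ts\rangle|/\|s\|\ge1-C\ell^2/N$, which proves \eqref{jets}.

Let $S$ be the operator equal to $(T^*T)^{-1/2}$ on $(\ker T)^\perp$ and to the identity on $\ker T$. By \eqref{jets}, the Hilbert-Schmidt norm of $S-I$ is at most $C\ell^{2+m/2}/N$. By Pinsker's inequality, a bound of the same form holds for the total variation distance between the laws of $s$ and $Ss$.

Now $TSs$ is standard Gaussian in $\fcal_\ell$. Adding independent terms of higher degree, we obtain $F$ with the same $\ell$-jet as $h_{Ss}$. Put $f=e^{-|u|^2/2}h_{Ss}$. For a noise vector of norm at most $1$, the function $h_{Ss}-F$ vanishes to order $\ell$ at $0$ and is $O(e^{\ell/2})$ on $B_{\sqrt\ell}$. By the Schwarz lemma it is $O((\sqrt e\,(R+4)/\sqrt\ell)^\ell)$ on $B_{R+4}$. Hence $[f-\phi]_{2,B_{R+3}}\le e^{-\ell}$ if $C_0$ is large. Proposition \ref{stab} gives
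$$d_N(R)\le C\ell^{2+m/2}/N+Ce^{CR^2-\ell},$$
and the upper bound follows.

For the converse we may assume, by monotonicity, that $R=o(\sqrtn)$. The Ricci form is a nonzero multiple of $\partial\dbar\log\varrho$, so $\varrho=1+\varrho_2+O(|z|^3)$ with a nonzero quadratic form $\varrho_2$. Choose a real $\chi\in C_c^\infty(B_1)$ with $\int\chi\varrho_2\ne0$. Let $X_N$ and $X_\infty$ be the sums of $\chi(x/R)$ over $Z_N$ and $Z_\infty$. The density of $Z_N$ is $m!\,\pi^{-m}\varrho(\ep u)(1+O(1/N))$; see \cite{SZ1}. Therefore
$$|\E X_N-\E X_\infty|\ge cR^{2m+2}/N.$$

To bound the variance, condition on all sections but one, and let $\Sigma$ be the magnified curve of their common zeros (the whole chart if $m=1$). Let $\hat f$ be the remaining section divided by its standard deviation. By the Poincar\'e-Lelong formula, $X_N$ equals $\frac i\pi\int_\Sigma\log|\hat f|\,\partial\dbar[\chi(\cdot/R)]$ plus a function of $\Sigma$. By Gebelein's inequality and Theorem \ref{szego}, the covariance of $\log|\hat f(u)|$ and $\log|\hat f(v)|$ is at most $Ce^{-c|u-v|^2}+O(N^{-\infty})$ in modulus. By Lemmas \ref{couple}(a) and \ref{moments}, the area of $\Sigma$ in each unit ball has bounded second moment. So the expected conditional variance is $O(R^{2m-4})$.

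The Efron-Stein inequality now gives $\operatorname{Var}X_N\le CR^{2m-4}$, and the same argument applies to $X_\infty$. The two means are thus $cR^{m+4}/N$ or more standard deviations apart, and Chebyshev's inequality gives $d_N(R)\to1$. \qed

\subsection{Residues on the limit zero set}

We now prepare the proof of Theorem \ref{process}(iii). Assume that $\ncal(z_0)\ne0$, so that $m\ge2$.

\begin{defin}
An entire map $F:\C^m\to\C^m$ is {\it $\Lambda$-tame\/} if $\phi=e^{-|u|^2/2}F$ satisfies
$$|\phi(u)|\le\Lambda\jap u,\qquad|\phi(u)|+\la(\nabla\phi(u))\ge\Lambda^{-1}\jap u^{-2m-1}\qquad(u\in\C^m).$$
\end{defin}

The $\Lambda$-tame maps form a compact set for locally uniform convergence. The Gaussian map $F$ is almost surely tame for some $\Lambda$, by Lemma \ref{tails}, translation invariance and the Borel-Cantelli lemma. For a tame map, Cauchy's estimates give $|\phi|_r(u)\le C_r\jap u$. The inverse function theorem then gives
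\begin{equation}\label{tame}
\begin{gathered}
\#(Z_F\cap B(u,1))\le C\jap u^C,\qquad|\phi(u)|\ge c\jap u^{-C}\min\{1,\dist(u,Z_F)\},\\
|\det DF(x)|^{-1}\le C\jap x^Ce^{-m|x|^2/2}\qquad(x\in Z_F),
\end{gathered}
\end{equation}
with constants depending only on $\Lambda$ and $m$. Since $m\ge2$, the sum
$$\Res_F(h)=\sum_{x\in Z_F}\frac{h(x)}{\det DF(x)}$$
converges absolutely whenever
\begin{equation}\label{growth}
|h(u)|\le C\jap u^Ce^{|u|^2/2}.
\end{equation}

The next lemma gives analogues of the theorems of Euler-Jacobi and Max Noether \cite[Ch.~5]{GH}. Its proof uses the Koszul complex and Bochner-Martinelli currents, as in \cite{PTY,An}.

\begin{lem}\label{noether}
Let $F$ be $\Lambda$-tame, and let $h$ be an entire function satisfying \eqref{growth}.

{\rm(a)} Let $\chi_R\in C_c^\infty(B_R)$ equal $1$ on $B_{R-1}$, with $|d\chi_R|\le2$. Then
$$|\Res_F(\chi_Rh)|\le CR^Ce^{-(m-1)(R-1)^2/2},$$
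where $C$ depends only on $m$, $\Lambda$ and the constants in \eqref{growth}.

{\rm(b)} If $h$ vanishes on $Z_F$, then $h=\sum P_jF_j$ for some polynomials $P_j$. In particular, $Z_F\ne\emptyset$.
\end{lem}

\begin{proof}
We work in the exterior algebra generated by the $d\bar u_j$ and by symbols $e_1,\dots,e_m$. Let $\iota$ be the antiderivation with $\iota e_j=F_j$ and $\iota\,d\bar u_j=0$. It anticommutes with $\dbar$. Put
$$\beta_0=|F|^{-2}\sum\bar F_je_j,\qquad\beta_q=\beta_0\wedge(\dbar\beta_0)^q\quad(q\le m-1).$$
We have $dF=e^{|u|^2/2}\nabla\phi+F\,\bar u\cdot du$, and the last term drops out of $\beta_q$. Hence
$$|\beta_q|\le Ce^{-(q+1)|u|^2/2}\,|\nabla\phi|^q\,|\phi|^{-2q-1}.$$
By \eqref{tame}, the integral of $e^{(q+1)|u|^2/2}|\beta_q|$ over $B(a,1)$ is at most $C\jap a^C$. As currents, $\iota\beta_0=1$ and $\iota\beta_q=\dbar\beta_{q-1}$ for $1\le q\le m-1$. By the Bochner-Martinelli formula, the single coefficient of $\dbar\beta_{m-1}$ is a nonzero constant times $\sum_{x\in Z_F}\de_x/\det DF(x)$. So $|\Res_F(\chi_Rh)|\le C\int|h|\,|\dbar\chi_R|\,|\beta_{m-1}|$, which gives (a).

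For (b), let $\mathcal S_j$ be the space of currents $\alpha$ such that $e^{j|u|^2/2}\alpha$ is tempered. Then $\iota\,\mathcal S_j\subset\mathcal S_{j-1}$. We claim that, for $j\ge1$, the $\dbar$-complex of $\mathcal S_j$ is exact in degrees $1\le q\le m-1$.

Conjugation by $e^{j|u|^2/2}$ turns $\dbar$ into $\mathcal D=\sum d\bar u_l\wedge X_l$, where $X_l=\partial/\partial\bar u_l-\frac j2u_l$ and $[X_l^*,X_l]=j$. On $(0,q)$-forms, the Laplacian of $\mathcal D$ is
$$\Box_q=\sum X_lX_l^*+j(m-q).$$
This operator is diagonal in the basis of complex Hermite functions, with eigenvalues at least $j(m-q)$. So for $q<m$ it is invertible on tempered distributions. If $\mathcal D\alpha=0$, put $v=\Box_{q-1}^{-1}\mathcal D^*\alpha$. Then $\Box_q\mathcal Dv=\mathcal D\mathcal D^*\alpha=\Box_q\alpha$, so $\mathcal Dv=\alpha$. This proves the claim.

We now construct, by descending induction, $\dbar$-closed $(0,q)$-currents $\alpha_q\in\mathcal S_q$ of degree $q+1$ in the $e_j$, with $\iota\alpha_q=h\,\iota\beta_q$. Since $h$ vanishes on $Z_F$, we can take $\alpha_{m-1}=h\beta_{m-1}$. Given $\alpha_q$ with $q\ge1$, solve $\dbar v=\alpha_q$ in $\mathcal S_q$ and put $\alpha_{q-1}=h\beta_{q-1}+\iota v$. Then $\dbar\alpha_{q-1}=h\,\iota\beta_q-\iota\alpha_q=0$, as required. At the end, $\alpha_0=\sum P_je_j$ is holomorphic and tempered, hence polynomial, and $\iota\alpha_0=h$.

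If $Z_F$ were empty, all the functions $e^{u\cdot a}$, $a\in\C^m$, would lie in a space of countable dimension. This is impossible, since they are linearly independent.
\end{proof}

Let $F^1=e^{|u|^2/2}\phi^1$, with $\phi^1$ as in \eqref{phi1}. By \eqref{sob} and the Borel-Cantelli lemma, $|\phi^1|_1$ almost surely has polynomial growth.

\begin{lem}\label{null}
The event $\mathcal A$ that $\Res_F(PF^1)=0$ for every holomorphic polynomial $P$ has probability zero.
\end{lem}

\begin{proof}
Fix $P$ and a polynomial map $Q:\C^m\to\C^m$. Shift the noise by $te^{-|v|^2/2}Q(v)$, where $t\in\C$. This replaces $F$ by $F+tQ$, and $F^1$ by $F^1+tQ^1$, where $Q^1$ is polynomial in $u$ and $\bar u$. If $F$ is $\Lambda$-tame, then $F+tQ$ is $2\Lambda$-tame for small $t$. Its zeros $x(t)$ are holomorphic in $t$ and have uniformly bounded speeds, with $x'(0)=-DF(x)^{-1}Q(x)$. By \eqref{tame}, the function
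$$S(t)=\Res_{F+tQ}\big(P(F^1+tQ^1)\big)$$
is $C^1$ near $0$ and may be differentiated term by term.

By Fubini's theorem and the Lebesgue density theorem, almost everywhere on $\mathcal A$ the point $t=0$ is a density point of $\{S=0\}$. There
$$0=-\frac{\partial S}{\partial\bar t}(0)=\sum_{x\in Z_F}P(x)\,\frac{\dbar F^1(x)\,\overline{DF(x)}^{\,-1}}{\det DF(x)}\,\overline{Q(x)},$$
where $\dbar F^1$ is the matrix $(\partial F^1_i/\partial\bar u_j)$. Let $P$ and $Q$ run through the monomials. The middle factors then define a matrix-valued atomic measure with Gaussian decay, all of whose moments in $u$ and $\bar u$ vanish. Its Fourier transform is entire with zero Taylor series, so the measure is zero. Thus, almost everywhere on $\mathcal A$, the matrix $\dbar F^1$ vanishes on the nonempty set $Z_F$.

On the other hand, $\partial F^1/\partial\bar u_j$ has kernel $(\partial b_1/\partial\bar u_j)(u,v)\,e^{u\cdot\bar v-|v|^2/2}$. By Lemma \ref{nij}, for some $j$ and almost every $u$, this is not a constant multiple of the kernel of $F(u)$. So $\Prob(\dbar F^1(u)=0\mid F(u)=0)=0$ for almost every $u$. By \eqref{kr}, $\dbar F^1$ almost surely vanishes at no point of $Z_F$. Hence $\Prob(\mathcal A)=0$.
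\end{proof}

\subsection{Failure of universality: proof of Theorem \ref{process}(iii)}

Let $R^2=b\log N$ with $b(m-1)>1$. Fix $\Lambda$, and let $\mathcal C_N$ be the set of configurations $Z_G\cap B_R$ with $G$ a $\Lambda$-tame map. It is a Borel image of a compact set, hence universally measurable. The probability that $Z_\infty\cap B_R\in\mathcal C_N$ is at least the probability that $F$ is $\Lambda$-tame, which is close to $1$ for large $\Lambda$. It therefore suffices to show that $\Prob(Z_N\cap B_R\in\mathcal C_N)\to0$ for each $\Lambda$.

Realize the fields $f_N$ of Lemma \ref{couple}(b), for all $N$, with the same noise on $L^2(\C^m)$. By \eqref{sob} and the Borel-Cantelli lemma, almost surely
\begin{equation}\label{as}
\|f_N-\phi-\ep\phi^1\|_{1,B_R}\le N^{-3/4}\quad\text{for all large }N.
\end{equation}
Consider an outcome for which \eqref{as} holds, $F$ is tame, and $|\phi^1|_1$ has polynomial growth. Suppose that, for infinitely many $N$, there is a $\Lambda$-tame map $G_N$ with the same zeros in $B_R$ as $f_N$. Along a subsequence, $G_N$ converges to a tame map $G$. All zeros of $F$ and $G$ are non-degenerate, and $f_N\to\phi$ locally in $C^1$. Hence $Z_G=Z_F$.

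By \eqref{as}, we have $|F+\ep F^1|\le N^{-3/4}e^{|u|^2/2}$ on $Z_{G_N}\cap B_R$. So for each polynomial $P$,
$$\Res_{G_N}(\chi_RPF^1)=-\sqrtn\,\Res_{G_N}(\chi_RPF)+O(N^{-1/4}).$$
By Lemma \ref{noether}(a), the first term on the right is at most $N^{(1-b(m-1))/2+o(1)}$ in modulus, and so tends to $0$. By \eqref{tame} and dominated convergence, the left side tends to $\Res_G(PF^1)$. Thus $\Res_G(PF^1)=0$ for all $P$.

By Lemma \ref{noether}(b), $G=\mathsf AF$ for a polynomial matrix $\mathsf A$. Hence $\det DG=\det\mathsf A\cdot\det DF$ on $Z_F$. Replacing $P$ by $P\det\mathsf A$, we get $\Res_F(PF^1)=0$ for all $P$. The outcome therefore lies in the null event of Lemma \ref{null}.

So, almost surely, $Z_N\cap B_R\in\mathcal C_N$ for only finitely many $N$. In particular $\Prob(Z_N\cap B_R\in\mathcal C_N)\to0$, which completes the proof. \qed

\end{document}
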